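\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\step}[1]{\par\vskip .05in\noindent{\bf Step #1.}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Oscillatory integrals and concentration functions]{Oscillatory integrals with polynomial phase and concentration functions}
\author{Claude}
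\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 42B20, 60E15; Secondary 14D07, 14P10, 60E10}
\keywords{Oscillatory integral, sublevel set, polynomial, log-concave measure, period, total variation distance}

\begin{abstract}
We prove that, in every dimension, an oscillatory integral over the unit cube with a polynomial phase of degree $d$ is at most $Q\exp(C(d)\sqrt{\ln(e/Q)})$, where $Q$ is the largest measure of a set on which the phase varies by at most one. The same holds for the Gaussian measure, and the second factor has the optimal order for $d\ge9$. In particular, we disprove a conjecture of I.~Glazer and D.~Mikulincer (2026) on log-concave measures and establish its sharp form for the cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Oscillatory integrals and sublevel sets}
Let $\mathcal P_d(\R^n)$ be the space of real polynomials of degree at most $d$ in $n$ variables. For a probability measure $\mu$ on $\R^n$ and $f\in\mathcal P_d(\R^n)$, consider the oscillatory integral and the concentration function
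$$
I_f(t):=\int_{\R^n}e^{itf}\,d\mu,\qquad Q_f(h):=\sup_{a\in\R}\mu(a<f\le a+h).
$$
It is classical that decay of $I_f$ forces $Q_f$ to be small. The converse, that sublevel sets control oscillation, is the principle behind estimates of van der Corput type (see \cite{CCW}). For polynomial phases it is known in two forms.

The first form is dimension-free, but concerns only the worst case. If $\mu$ is log-concave and $f$ has variance one, then
\begin{equation}\label{worst}
Q_f(h)\le Cd\,h^{1/d},\qquad |I_f(t)|\le Cd\,|t|^{-1/d}.
\end{equation}
The first inequality is due to A.~Carbery and J.~Wright \cite{CW}, who conjectured the second one for the cube. Their conjecture was proved by E.~Kosov \cite{Kos25}, after the earlier work \cite{Kos18}, \cite{GM22}.

The second form applies to each individual phase, but depends on the dimension. The stationary set estimate of S.~Basu, S.~Guo, R.~Zhang, and P.~Zorin-Kranich \cite{BGZZ} states that, for the Lebesgue measure on $[0,1]^n$,
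\begin{equation}\label{BGZZ}
|I_f(t)|\le C(d,n)\,Q_f(1/|t|).
\end{equation}
Its constant comes from o-minimality and is not explicit.

Most polynomials concentrate far less than \eqref{worst} allows, so one would like an estimate that is both individual and dimension-free. I.~Glazer and D.~Mikulincer proposed the following.

\begin{conjecture}[see {\cite[Section 1.3]{GM26}}]\label{conj}
Let $\mu$ be a log-concave measure on $\R^n$, $f\in\mathcal P_d(\R^n)$, and $\alpha\in(1/d,1)$. If $Q_f(h)\le Ah^\alpha$ for all $h>0$, then $|I_f(t)|\le A'|t|^{-\alpha}$ for all $t\ne0$, where $A'$ depends only on $A$ and $d$.
\end{conjecture}

Our main result is a dimension-free version of \eqref{BGZZ}.

\begin{theorem}\label{T-osc}
For every $d\in\mathbb N$ there is a constant $C(d)$ with the following property. Let $n\in\mathbb N$, and let $\mu$ be the Lebesgue measure on $[0,1]^n$ or the standard Gaussian measure on $\R^n$. Then, for every $f\in\mathcal P_d(\R^n)$ and $t\ne0$,
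$$
|I_f(t)|\le Q\exp\bigl(C(d)\sqrt{\ln(e/Q)}\bigr),\qquad Q:=Q_f(1/|t|).
$$
Moreover, if $\alpha\in(0,1]$ and $Q_f(h)\le h^\alpha$ for all $h>0$, then
\begin{equation}\label{power}
|I_f(t)|\le |t|^{-\alpha}\exp\bigl(C(d)\sqrt{\ln(e|t|)}\bigr)\quad\forall\,|t|\ge1.
\end{equation}
\end{theorem}

\subsection{Sharpness and the case of log-concave measures}
The additional factor in Theorem~\ref{T-osc} cannot be removed, and general log-concave measures cannot be allowed.

\begin{theorem}\label{T-sharp}
For every $\alpha\in(1/2,1)$ there is $c>0$ such that, in each of the two cases below, one can find measures $\mu_N$, polynomials $f_N$ of degree $9$, and numbers $t_N\to\infty$ with $Q_{f_N}(h)\le h^\alpha$ for all $h>0$.
\begin{enumerate}
\item[(i)] The $\mu_N$ are the Lebesgue measures on unit cubes (alternatively, standard Gaussian measures), and
$$|I_{f_N}(t_N)|\ge t_N^{-\alpha}\exp\bigl(c\sqrt{\ln t_N}\bigr).$$
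\item[(ii)] The $\mu_N$ are log-concave measures on $\R^4$, and $|I_{f_N}(t_N)|\ge t_N^{-\alpha+c}$.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj} is false. For general log-concave measures even its exponent is wrong. For the cube the exponent is right, and \eqref{power} is the sharp form of the conjecture for $d\ge9$, up to the value of $C(d)$. We do not determine the optimal loss for smaller degrees, and we do not track the dependence of $C(d)$ on $d$.

\subsection{Connection to regularity of image measures}
Following \cite{Kos25}, we deduce the oscillatory estimate from a statement about the density $\varrho_f$ of the measure $\mu\circ f^{-1}$. This density may have a number of singularities exponential in $n$. The next theorem shows that only a few of them are visible at a given accuracy.

\begin{theorem}\label{T-str}
Let $\mu$ be as in Theorem~\ref{T-osc}, let $f\in\mathcal P_d(\R^n)$ be non-constant, and let $\varepsilon\in(0,1]$. Then there exist an integer
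$$
N\le\exp\bigl(C(d)\sqrt{\ln(e/\varepsilon)}\bigr)
$$
and a function $p$ with $\|\varrho_f-p\|_{L^1(\R)}\le\varepsilon$ such that $p$ vanishes outside $N$ disjoint intervals and is a polynomial of degree at most $N$ on each of them.
\end{theorem}

One consequence is a two-sided estimate for the modulus of continuity $\omega(\varrho,h):=\sup_{|u|\le h}\|\varrho(\cdot+u)-\varrho\|_{L^1(\R)}$, namely
\begin{equation}\label{modulus}
2Q_f(h)\le\omega(\varrho_f,h)\le Q_f(h)\exp\bigl(C(d)\sqrt{\ln(e/Q_f(h))}\bigr)\quad\forall h>0.
\end{equation}

To prove Theorem~\ref{T-str}, we restrict $f$ to random spheres of dimension $k\asymp\sqrt{\ln(e/\varepsilon)}$. In Section~\ref{sec-sphere} we show that the density on such a sphere is very close to a polynomial away from the complex critical values. A derivative of this density is a period, and the bounds we need come from the Schwarz lemma of Hodge theory.

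In Section~\ref{sec-count} we count the places where $\varrho_f$ itself is far from a polynomial. Each of them is close to a critical value that is stable under perturbations of the sphere, but it may be so only for very rare spheres. The classical dimension count for lines on varieties of low degree provides a complex line of spheres with the same critical value. Moving far along this line, we reach a typical complex slice. There the near-critical values can be counted as in Y.~Yomdin's quantitative Sard theorem \cite{Yom}.

This argument needs a small Gaussian component in the measure. In Section~\ref{sec-cube} we represent the cube, up to a negligible error, as a cubic image of such a measure. Section~\ref{sec-ex} contains the examples.

Our use of Gaussian restrictions and of relative anti-concentration follows D.~Kane \cite{Kane14} and Z.~Kelley and R.~Meka \cite{KM}. The earlier result closest in spirit to Theorem~\ref{T-str} is Kane's decomposition of a Gaussian polynomial into boundedly many jointly anti-concentrated ones \cite{Kane17}. We do not use it, since its bounds grow much too fast for our purpose.

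\subsection{Convergence of random variables}
For random variables $\xi_1,\xi_2$, let ${\rm d_{TV}}(\xi_1,\xi_2)$ be the total variation norm of the difference of their laws, and let
$$
{\rm d_{Kol}}(\xi_1,\xi_2):=\sup_{a\in\R}|\Prob(\xi_1\le a)-\Prob(\xi_2\le a)|.
$$
For non-degenerate polynomials, ${\rm d_{TV}}$ is bounded by a power of the Kantorovich distance (see \cite{NP}, \cite{BKZ}, \cite{Kos18}, \cite{Kos25}). The exponent in \cite{Kos25} is $1/(d+1)$. Theorem~\ref{T-str} yields a much closer relation with the Kolmogorov distance, with no condition on the variances.

\begin{theorem}\label{T-TV}
Let each of $\xi_1,\xi_2$ be a polynomial of degree at most $d$ in finitely many independent uniform, or independent Gaussian, random variables. If ${\rm d_{Kol}}(\xi_1,\xi_2)\le\varepsilon$, where $\varepsilon\in(0,1]$, then
$$
{\rm d_{TV}}(\xi_1,\xi_2)\le\varepsilon\exp\bigl(C(d)\sqrt{\ln(e/\varepsilon)}\bigr).
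$$
\end{theorem}

We derive \eqref{power} from Theorem~\ref{T-TV}, and the latter from Theorem~\ref{T-str}. Hence, by Theorem~\ref{T-sharp}, the order $\sqrt{\ln(e/\varepsilon)}$ is optimal in both of these theorems for $d\ge9$.

\section{Preliminaries and notation}\label{sec-prelim}

\subsection{Notation for constants}
In this section $C$ is an absolute constant. In Sections~\ref{sec-sphere}--\ref{sec-cube}, the positive constants $C,c$ may depend on $d$, and in Section~\ref{sec-ex} on $\alpha$. They may change from one occurrence to the next and never depend on $n$ or $k$. The letter $G$, with or without indices, denotes a standard Gaussian vector independent of the other variables under consideration. We write $\sigma$ for the uniform probability measure on the sphere $S^k\subset\R^{k+1}$.

\subsection{Polynomials and log-concave measures}
We need three known inequalities.

\begin{theorem}[see \cite{CW}, \cite{Kos25}]\label{T-CW}
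Let $\mu$ be an absolutely continuous log-concave probability measure on $\R^n$ and let $f\in\mathcal P_d(\R^n)$ be non-constant. Then
$$
\mu\bigl(|f|\le h\|f\|_{L^2(\mu)}\bigr)\le Cd\,h^{1/d}\quad\forall h>0.
$$
If $f$ has variance one, then also $\omega(\varrho_f,h)\le Cd\,h^{1/d}$ for all $h>0$.
\end{theorem}

\begin{theorem}[see {\cite[Section 1.1]{KM}}]\label{T-KM}
Let $p\in\mathcal P_D(\R^n)$ and $\varepsilon\in(0,1)$. With probability at least $1-\varepsilon$,
$$
\sum_{|\beta|=j}|\partial^\beta p(G)|^2\le(CD^3/\varepsilon)^{2j}|p(G)|^2\quad\forall j\ge1.
$$
\end{theorem}

We also use two elementary facts. If $p_D$ is the homogeneous part of degree $D$ of $p\in\mathcal P_D(\R^n)$, then the Hermite expansion gives
\begin{equation}\label{top}
\|p(G)\|_2\ge|p_D(y)|\quad\text{whenever }|y|\le1.
\end{equation}
If a $b$-dimensional space of continuous functions on a real or complex sphere is invariant under the orthogonal or unitary group, respectively, then each of its elements satisfies
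\begin{equation}\label{Nik}
\sup|p|^2\le b\cdot(\text{the mean of }|p|^2).
\end{equation}

\subsection{Relative entropy}
Let $\Ent(\pi'|\pi):=\int\ln(d\pi'/d\pi)\,d\pi'$. For every event $\mathcal E$,
\begin{equation}\label{ent-event}
\pi'(\mathcal E)\ln\bigl(1/\pi(\mathcal E)\bigr)\le\Ent(\pi'|\pi)+\ln2.
\end{equation}

\begin{lemma}\label{L-ent}
Let $U=U_0+U_1$, where $U_0$ consists of independent blocks of coordinates, each of norm at most $b$, and $U_1$ is an independent centered Gaussian vector with covariance at most $b^2\,{\rm Id}$. Let $\mathcal B$ be an event determined by $U$ and let $A\ge b$. If $\pi$ is the law of $U+AG$ and $\pi'$ is its conditional law given $\mathcal B$, then
$$
\Ent(\pi'|\pi)\le C(b/A)\ln\bigl(1/\Prob(\mathcal B)\bigr).
$$
\end{lemma}

\begin{proof}
Say that a Markov kernel $K$ is an $\varepsilon$-contraction at a measure $\pi_0$ if $\Ent(\pi_1K|\pi_0K)\le\varepsilon\Ent(\pi_1|\pi_0)$ for all $\pi_1$. The following facts are standard (see \cite[Chapter 33]{PW}). This property passes to products of kernels and measures with the same $\varepsilon$. It always holds with $\varepsilon=\sup_{x,x',E}|K(x,E)-K(x',E)|$. Adding an $N(0,a^2)$ variable is a $v^2/(v^2+a^2)$-contraction at $N(0,v^2)$.

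Write $AG=A(G'+G'')/\sqrt2$. Applying these facts to the blocks of $U_0$ and to the coordinates of $U_1$ in an eigenbasis, we see that
$$
(U_0,U_1)\mapsto\bigl(U_0+AG'/\sqrt2,\ U_1+AG''/\sqrt2\bigr)
$$
is a $Cb/A$-contraction. Conditioning on $\mathcal B$ produces relative entropy $\ln(1/\Prob(\mathcal B))$ at the input, and adding the two outputs does not increase relative entropy.
\end{proof}

\subsection{Discriminants and real algebraic sets}
Let $m\ge4$ be even. For a complex form $P$ of degree $m$ in $t=(t_0,\dots,t_k)$, put $\|P\|:=\max_{t\in\C^{k+1},\,|t|=1}|P(t)|$. A point $t\ne0$ is \emph{singular} for $P$ if $\nabla P(t)=0$. The forms having a singular point are the zeros of an irreducible homogeneous real polynomial $\Disc$ of degree $\nu:=(k+1)(m-1)^k$ (see \cite[Chapters 1 and 13]{GKZ}). We normalize it by $\max_{\|P\|\le1}|\Disc P|=1$, and we set
$$
M(t):=(t_0^2+\dots+t_k^2)^{m/2}.
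$$

\begin{lemma}\label{L-disc}
\begin{enumerate}
\item[(i)] There is a real form $P^*$ with $\|P^*\|\le1$ and $|\Disc P^*|\ge2^{-\nu}$.
\item[(ii)] If $t$ is singular for $P$, then the differential of $\Disc$ at $P$ is a multiple of the functional $P'\mapsto P'(t)$.
\item[(iii)] There is a non-zero real polynomial $\mathcal D$ of degree at most $2\nu^2$ such that, on the set $\{\mathcal D(P)\ne0\}$, the polynomial $w\mapsto\Disc(P-wM)$ has constant positive degree and only simple roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $P=P_1+iP_2$ with $P_1,P_2$ real and $\|P\|=|\Disc P|=1$. The real forms $P_1\cos\theta+P_2\sin\theta$ have norm at most one. Their discriminant is a trigonometric polynomial in $\theta$ with a coefficient of modulus $2^{-\nu}$.

(ii) Suppose that $t$ is a non-degenerate critical point in an affine chart. The critical value near $t$ is then a holomorphic function of the form, its differential is the evaluation at $t$, and $\Disc$ vanishes where it does. This proves the claim for such $P$. They are dense among the forms singular at $t$.

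(iii) The polynomial $\Disc(P-wM)$ is irreducible in the variables $(P,w)$. It depends on $w$, since every real $P$ has a critical value on $S^k$. Hence its discriminant in $w$ is non-zero. Let $\mathcal D$ be the product of this discriminant and the leading coefficient.
\end{proof}

\begin{theorem}[see \cite{Mil}, \cite{DK}]\label{T-diam}
Suppose that the zero set of $p\in\mathcal P_D(\R^n)$, $n\ge2$, lies in a ball of radius $\rho$. Then it has at most $(2D)^n$ connected components, and any two points of one component are joined inside it by a path of length at most $\rho(CD)^n$.
\end{theorem}

\subsection{Hodge norms}
Let $\mathcal X_w\subset\mathbb{CP}^k$, $|w-s|<10r$, be a holomorphic family of smooth hypersurfaces of degree $m$. The family is topologically trivial, so we identify the spaces $H^{k-1}(\mathcal X_w,\C)$ with one another. Let $\|v\|_w$ be the least $L^2$-norm, in the Fubini--Study metric, of a closed form on $\mathcal X_w$ representing $v$. The primitive classes, which include the residues of closed $k$-forms on $\mathbb{CP}^k\setminus\mathcal X_w$, form a polarized variation of Hodge structure of rank $b\le m^{k+1}$. Its Hodge norm is $\|\cdot\|_w$ (see \cite{Voi}).

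The basic estimate of C.~Simpson \cite{Sim}, in the form given in \cite[Section 2.3]{SS}, says that the Higgs field of a polarized variation of rank $b$ on $\{0<|z|<1\}$ has norm at most $b^{3/2}/(|z|\ln(1/|z|))$. Apply it to the punctured disc with center $w+r/2$ and radius $r$. We find that the Higgs field at $w$ has norm at most $Cb^{3/2}/r$ whenever $|w-s|\le8r$. The logarithmic derivative of the Hodge norm of a flat section is at most twice this norm. Therefore, for every primitive class $v$,
\begin{equation}\label{Harnack}
\|v\|_s\le\exp(Cb^{3/2})\,\|v\|_w\quad\text{whenever }|w-s|\le8r.
\end{equation}

\section{Polynomial images of the uniform distribution on a sphere}\label{sec-sphere}

In this section and the next, $d\ge2$ is fixed, $m:=2d$, and $k$ is a sufficiently large integer such that $m$ divides $k+1$. In particular, $\nu\le e^{Ck}$. We put
$$
\eta:=e^{-k^2},\qquad R:=\lceil e^{Bk}\rceil,
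$$
where $B$ is a large constant depending only on $d$. The constants $C$ do not depend on $B$. The real numbers $s,r$ always satisfy
$$
|s|\le\eta^{-1},\qquad\eta\le r\le2\eta^{-1}.
$$

\begin{definition}
Let $\mathcal F(s,r)$ be the class of $\eta^{-1}$-Lipschitz functions $\varphi\colon\R\to[-1,1]$ that vanish outside $[s-2r,s+2r]$ and are orthogonal in $L^2(\R)$ to all polynomials of degree less than $R$.
\end{definition}

\begin{lemma}\label{L-period}
For every $C_0$, the following holds if $B$ is large enough. Let $P$ be a real form of degree $m$ on $\R^{k+1}$ such that
\begin{equation}\label{cond}
\|P\|\le\eta^{-2},\qquad|\Disc P|\ge\exp(-e^{C_0k}),
\end{equation}
and suppose that $\Disc(P-wM)\ne0$ for all complex $w$ with $|w-s|<20r$. Then
$$
\Bigl|\int_{S^k}\varphi(P)\,d\sigma\Bigr|\le\eta^3\quad\forall\varphi\in\mathcal F(s,r).
$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $C_0$. Put $P_w:=P-wM$, $q:=(k+1)/m$, and $\mathcal X_w:=\{P_w=0\}\subset\mathbb{CP}^k$. Then
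$$
\Theta_w:=P_w^{-q}\sum_{i=0}^k(-1)^it_i\,dt_0\wedge\dots\wedge\widehat{dt_i}\wedge\dots\wedge dt_k
$$
is a holomorphic $k$-form on $\mathbb{CP}^k\setminus\mathcal X_w$.

\step{1} The function $P|_{S^k}$ has no critical values in $(s-20r,s+20r)$, so $\sigma\circ P^{-1}$ has a smooth density $\varrho$ there. Since $k$ is odd, $\mathbb{RP}^k$ is orientable, and for non-real $w$
$$
\frac{d^{q-1}}{dw^{q-1}}\int_{S^k}\frac{d\sigma}{P-w}=\frac{2(q-1)!}{|S^k|}\int_{\mathbb{RP}^k}\Theta_w,
$$
where $|S^k|$ is the area of the sphere. The jump of the left-hand side across the real axis is $2\pi i\varrho^{(q-1)}(w)$.

For real $w$, let $\Gamma_w:=\mathcal X_w\cap\mathbb{RP}^k$, oriented as the boundary of $\{P_w<0\}$. The two boundary values of the integral on the right are obtained by pushing $\mathbb{RP}^k$ off $\mathcal X_w$ in two opposite imaginary directions transversal to $\Gamma_w$. The difference of the resulting cycles is homologous to the tube over $\Gamma_w$. By the Leray residue formula,
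\begin{equation}\label{period}
\varrho^{(q-1)}(w)=\pm\frac{2(q-1)!}{|S^k|}\int_{\Gamma_w}\Res\Theta_w .
\end{equation}
Under the identification of the (co)homology groups, the class of $\Gamma_w$ is constant and $\Res\Theta_w$ is holomorphic in $w$. Thus $\varrho^{(q-1)}$ extends holomorphically to the disc $|w-s|<20r$, and it is given there by the pairing of $\Gamma_s$ with $\Res\Theta_w$.

\step{2} Let $|w-s|\le10r$. Every root $w'$ of $\Disc P_{w'}$ satisfies $|w-w'|\ge10r$, and hence $|w'|\le\eta^{-3}|w-w'|$. Factoring this polynomial, we obtain
$$
|\Disc P_w|\ge\eta^{3\nu}|\Disc P|\ge\exp(-e^{Ck}).
$$
Let $|z|=1$ and $P_w(z)=0$. The form
$$
t\mapsto P_w(t)-\Bigl(\sum_i\bar z_it_i\Bigr)^{m-1}\sum_i\partial_iP_w(z)t_i
$$
is singular at $z$ and lies within distance $|\nabla P_w(z)|$ of $P_w$. We have $\|P_w\|\le2\eta^{-2}$, and $\Disc$ is $\exp(e^{Ck})$-Lipschitz on the ball of radius $\eta^{-3}$. It follows that $|\nabla P_w(z)|\ge\kappa^{-1}$ with $\kappa=\exp(e^{Ck})$.

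The derivatives of $P_w$ of order at most three on the ball of radius two are also bounded by $\kappa$. Hence $\mathcal X_w$ has normal injectivity radius at least $c\kappa^{-2}$. Put $\epsilon:=\kappa^{-3}$. The normal exponential map identifies the $\epsilon$-neighborhood $\mathcal U_w$ of $\mathcal X_w$ with a disc bundle $\Pi\colon\mathcal U_w\to\mathcal X_w$. The differentials of this identification and of its inverse have norm at most two. By Taylor's formula, $|P_w|\ge\epsilon/(4\kappa)$ at the unit vectors representing points of $\partial\mathcal U_w$.

\step{3} The class $2\pi i\Res\Theta_w$ is represented by the integral of $\Theta_w$ along the fibers of $\partial\mathcal U_w\to\mathcal X_w$. This form is bounded pointwise by $C^k(4\kappa/\epsilon)^q$. The volume of $\mathcal X_w$ is $m$ times that of $\mathbb{CP}^{k-1}$, so
\begin{equation}\label{res-bound}
\|\Res\Theta_w\|_w\le\exp(e^{Ck}).
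\end{equation}

Next, let $\psi$ be a closed $(k-1)$-form on $\mathcal X_s$. Let $g$ be uniformly distributed on the set of unitary matrices with $\|g-{\rm Id}\|\le\epsilon/4$. By a volumetric covering argument, this set has Haar measure at least $(c\epsilon)^{2(k+1)^2}$. Hence, for each $z$, the law of $gz$ has density at most $\exp(e^{Ck})$ on $\mathbb{CP}^k$. The cycle $g\Gamma_s$ is homotopic to $\Gamma_s$ inside $\mathcal U_s$. By Crofton's formula, the volume of $\Gamma_s$ is at most $m$ times that of $\mathbb{RP}^{k-1}$. Therefore,
\begin{equation}\label{cycle-bound}
\Bigl|\int_{\Gamma_s}\psi\Bigr|=\Bigl|\E\int_{g\Gamma_s}\Pi^*\psi\Bigr|\le\exp(e^{Ck})\int_{\mathcal U_s}|\Pi^*\psi|\le\exp(e^{Ck})\|\psi\|_{L^2(\mathcal X_s)}.
\end{equation}

\step{4} The rank in \eqref{Harnack} is at most $e^{Ck}$. Combining \eqref{period}, \eqref{cycle-bound}, \eqref{Harnack}, and \eqref{res-bound}, we get
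$$
|\varrho^{(q-1)}(w)|\le\exp(e^{Ck})\quad\text{for }|w-s|\le8r.
$$
By Cauchy's estimates, on $[s-2r,s+2r]$ the function $\varrho$ differs from its Taylor polynomial of degree $R-1$ by at most $4^{q-R}(2r)^{q-1}\exp(e^{Ck})$. Since $\varphi$ is orthogonal to this polynomial, $|\int\varphi\varrho|\le4^{-R}\exp(e^{Ck})$. This is at most $\eta^3$ for large $B$.
\end{proof}

\section{Polynomial images of product measures with a Gaussian component}\label{sec-count}

We call a random vector $X$ in $\R^n$, with $n$ even, \emph{admissible} if
$$
X=Z+e^{-k}G,
$$
where $Z$ consists of independent two-dimensional blocks, each of norm at most two. The following estimate is the core of the paper.

\begin{proposition}\label{P-count}
Let $X$ be admissible, and let $f\in\mathcal P_d(\R^n)$ satisfy $\|f(X)\|_2\le2$. Fix $r$, and let $S\subset[-\eta^{-1},\eta^{-1}]$ be a set whose points are at mutual distances at least $r$. Suppose that for every $s\in S$ there is $\varphi\in\mathcal F(s,r)$ with $|\E\varphi(f(X))|\ge\eta/2$. Then $\#S\le e^{Ck}$.
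\end{proposition}

\begin{proof}
Adding unused blocks, we assume that $n\ge(k+1)^2$. For an array $Y=(Y_{ij})_{0\le i,j\le k}$ of vectors in $\C^n$, define
$$
Y(t):=\sum_{i,j}t_it_jY_{ij},\qquad P_Y(t):=M(t)\,f\Bigl(\frac{Y(t)}{t_0^2+\dots+t_k^2}\Bigr).
$$
Then $P_Y$ is a form of degree $m$ in $t$, and its coefficients are polynomials of degree at most $d$ in $Y$. For $t\in S^k$ we have $P_Y(t)=f(Y(t))$. Put
$$
\Phi(w,Y):=\Disc(P_Y-wM).
$$

\step{1} We first perturb $f$. Let $Y^0$ be the array in which the $Y^0_{ij}$ with $i\le j$ are distinct coordinate vectors and the other entries are zero. Then $|Y^0|\le k+1$. Every real form of degree $m$ equals $g(Y^0(t))$ for a real form $g$ of degree $d$ with the same non-zero coefficients. Let $g^*$ correspond to the form $P^*$ of Lemma~\ref{L-disc}(i). Then $\|g^*(X)\|_2\le k^C$.

Let $f_d$ be the homogeneous part of $f$ of degree $d$. The polynomial
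$$
\lambda\mapsto\Disc\bigl((f_d+\lambda g^*)(Y^0(\cdot))\bigr)
$$
has degree $\nu$ and leading coefficient $\Disc P^*$. By Chebyshev's theorem, its modulus exceeds $(\eta^4/8)^\nu$ at some $\lambda\in[0,\eta^4]$. We add to $f$ this $\lambda g^*$, and then an arbitrarily small generic form of degree $d$. After this,
\begin{equation}\label{generic}
\bigl|\Disc f_d(Y^0(\cdot))\bigr|\ge\exp(-e^{Ck}),\qquad\mathcal D(P_{Y^0})\ne0.
\end{equation}
The variable $f(X)$ has changed by at most $\eta^3$ in $L^2$. Since the test functions are $\eta^{-1}$-Lipschitz, the hypotheses hold with $\|f(X)\|_2\le3$ and with $\eta/3$ in place of $\eta/2$.

In Steps 2--5, we fix $s\in S$ and the corresponding $\varphi$.

\step{2} We choose a random sphere. For $0<\tau\le e^{-k}$, set
$$
x:=Z+\sqrt{e^{-2k}-\tau^2}\,G',\qquad u(x):=\E_G\,\varphi(f(x+\tau G)),\qquad V(\tau):=\E\,u(x)^2.
$$
By Jensen's inequality, $V$ is non-increasing and $\eta^2/9\le V\le1$. Among the numbers $\tau=e^{-i}$ with integer $i\ge k$, fix one that maximizes $\tau^{k/2}V(\tau)$. Comparison with $i=k$ shows that $\tau\ge e^{-6k}$. Maximality and monotonicity give
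\begin{equation}\label{doubling}
V(\theta\tau)\le(e/\theta)^{k/2}V(\tau)\quad\forall\theta\in(0,1].
\end{equation}

Consider the random array $Y_{ij}:=\delta_{ij}x+\tau G_{ij}$, and let
$$
J(Y):=\int_{S^k}\varphi(P_Y)\,d\sigma .
$$
For $t\in S^k$, we have $Y(t)=x+\tau G_t$, where $G_t$ is a standard Gaussian vector independent of $x$. The vectors $G_t$ and $G_{t'}$ have correlation $\langle t,t'\rangle^2$. Hence $\E(J(Y)\mid x)=u(x)$ and, by \eqref{doubling},
\begin{equation}\label{second}
\E J(Y)^2=\iint V\bigl(\tau\sqrt{1-\langle t,t'\rangle^2}\bigr)\,d\sigma(t)\,d\sigma(t')\le e^kV(\tau).
\end{equation}
Here we used that $\langle t,t'\rangle$ has density at most $\sqrt k\,(1-y^2)^{k/2-1}$ at $y\in(-1,1)$.

\step{3} We show that $\Phi(\cdot,Y)$ often has a stable root near $s$. Choose real numbers $w_1\in(s-31r,s-30r)$ and $w_2\in(s+30r,s+31r)$ that are not roots of $\Phi(\cdot,Y^0)$. By \eqref{generic},
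$$
p(Y):=\mathcal D(P_Y)\,\Phi(w_1,Y)\,\Phi(w_2,Y)
$$
is a non-zero real polynomial of degree at most $e^{Ck}$. Call $Y$ \emph{stable} if $p(Y)\ne0$ and
$$
\sum_{|\beta|=j}|\partial^\beta p(Y)|^2\le A^{2j}p(Y)^2\quad\forall j\ge1.
$$
By Theorem~\ref{T-KM} and the bound $\tau\ge e^{-6k}$, we can take $A=e^{Ck}$ so that, for every $x$,
\begin{equation}\label{unstable}
\Prob(Y\text{ is not stable}\mid x)\le e^{-k}/16.
\end{equation}

Next we check that $P_Y$ satisfies \eqref{cond} with probability at least $1-2\eta^3$, for some $C_0$ depending only on $d$. By \eqref{Nik}, we have $\|P_Y\|\le k^C\|P_Y\|_{L^2(\sigma)}$, and $\E\|P_Y\|^2_{L^2(\sigma)}\le9$. So the first condition fails with probability at most $\eta^3$.

For fixed $x$, the quantity $\Disc P_Y$ is a polynomial of degree $d\nu$ in the array $(G_{ij})$. Its top homogeneous part, evaluated at $Y^0$, is $\tau^{d\nu}\Disc f_d(Y^0(\cdot))$. By \eqref{top} and \eqref{generic}, its $L^2$-norm is at least $\exp(-e^{Ck})$. Theorem~\ref{T-CW} shows that the second condition fails with probability at most $\eta^3$. We now fix $B$ according to Lemma~\ref{L-period}.

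Let $\mathcal B$ be the event that $Y$ is stable and $\Phi(\cdot,Y)$ has a root in the disc $|w-s|<20r$. If there is no such root and \eqref{cond} holds, then $|J(Y)|\le\eta^3$. Therefore,
$$
V(\tau)=\E\bigl[u(x)J(Y)\bigr]\le\E\bigl[|u(x)J(Y)|;\ Y\text{ is not stable}\bigr]+3\eta^3+\Prob(\mathcal B).
$$
By the Cauchy--Schwarz inequality, \eqref{second}, and \eqref{unstable}, the first term on the right is at most $V(\tau)/4$. Since $V(\tau)\ge\eta^2/9$, we conclude that
\begin{equation}\label{rare}
\Prob(\mathcal B)\ge\eta^3.
\end{equation}

\step{4} We extend such a root along a line. Let $l:=d(k+1)$, and let $\xi_0,\dots,\xi_l$ be independent arrays with independent standard complex Gaussian entries. Fix $Y$ for which $\mathcal B$ holds. For $\zeta\in\C^{l+1}$, put
$$
Y_\zeta:=Y+\sum_i\zeta_i\xi_i,\qquad H(t,\zeta):=P_{Y_\zeta}(t)/M(t).
$$
Let $p_j$ be the term of degree $j$ in the Taylor expansion of $p$ at $Y$. For $|\zeta|=1$,
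$$
\E\Bigl|p_j\Bigl(\sum_i\zeta_i\xi_i\Bigr)\Bigr|^2=\sum_{|\beta|=j}\frac{|\partial^\beta p(Y)|^2}{\beta!}\le A^{2j}p(Y)^2.
$$
The forms of degree $j$ on $\C^{l+1}$ span a space of dimension at most $(l+1)^j$. With $\delta:=(4A\sqrt{l+1})^{-1}$, the estimate \eqref{Nik} thus gives
$$
\E\sup_{|\zeta|\le\delta}|p(Y_\zeta)-p(Y)|\le|p(Y)|\sum_{j\ge1}4^{-j}=|p(Y)|/3.
$$
So, with probability at least $2/3$, the function $p(Y_\zeta)$ has no zeros in the ball $|\zeta|<\delta$. Assume that this is the case. On this ball, the roots of $\Phi(\cdot,Y_\zeta)$ are simple, and they are given by holomorphic functions of $\zeta$ that omit the values $w_1$ and $w_2$.

Let $w_0$ be a root of $\Phi(\cdot,Y)$ with $|w_0-s|<20r$, and let $t^*$ be a unit singular point of $P_Y-w_0M$. The $k+1$ components of
$$
\zeta\mapsto\nabla_t(P_{Y_\zeta}-w_0M)(t^*)
$$
are polynomials of degree at most $d$ vanishing at the origin. Their homogeneous parts are $l$ forms on $\C^{l+1}$, so they have a common zero $h$ with $|h|=1$. Hence $t^*$ is a singular point of $P_{Y_\zeta}-w_0M$ for every $\zeta=zh$, $z\in\C$.

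Let $\zeta=zh$ with $|z|<\delta/2$. Then $w_0=v(\zeta)$ for one of the holomorphic roots $v$. By Lemma~\ref{L-disc}(ii), at the point $(w_0,\zeta)$ we have
$$
\partial_w\Phi=-\gamma M(t^*),\qquad\nabla_\zeta\Phi=\gamma\nabla_\zeta P_{Y_\zeta}(t^*)
$$
for some $\gamma\in\C$. The root is simple, so $\gamma M(t^*)\ne0$ and $\nabla v(\zeta)=\nabla_\zeta H(t^*,\zeta)$.

The function $(v-w_1)/(w_2-w_1)$ omits $0$ and $1$ on the ball of radius $\delta/2$ about $\zeta$, and its modulus at $\zeta$ is at most one. Schottky's theorem and Cauchy's estimate give $|\nabla v(\zeta)|\le Cr/\delta$. But $z\mapsto\nabla_\zeta H(t^*,zh)$ is a polynomial of degree less than $d$, so this bound extends to large $z$ with a loss of $(C|z|/\delta)^d$. Using also Euler's identity, we obtain
\begin{equation}\label{line}
H(t^*,zh)=w_0,\quad\nabla_tH(t^*,zh)=0,\quad|\nabla_\zeta H(t^*,zh)|\le e^{C_1k}r\quad\text{for }|z|\le e^{2k},
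\end{equation}
where $C_1$ depends only on $d$.

\step{5} We pass to a typical slice. Let $\mathcal E_i$ be the event that there is a pair $(t,\zeta)$ with $\zeta_i=e^k$ and
\begin{equation}\label{witness}
\begin{gathered}
|t|=1,\quad M(t)\ne0,\quad|\zeta|\le e^{2k},\quad\nabla_tH(t,\zeta)=0,\\
|\nabla_\zeta H(t,\zeta)|\le e^{C_1k}r,\quad|H(t,\zeta)-s|<20r.
\end{gathered}
\end{equation}
Some coordinate of $h$ has modulus at least $(l+1)^{-1/2}$, so \eqref{line} implies that one of the events $\mathcal E_i$ occurs. The arrays $\xi_i$ are exchangeable, and therefore
$$
\Prob(\mathcal E_0\mid\mathcal B)\ge\frac2{3(l+1)}.
$$
Let $\mathcal E(s)$ be defined in the same way as $\mathcal E_0$, except that $\partial H/\partial\zeta_0$ is omitted from $\nabla_\zeta H$ in \eqref{witness}. This event contains $\mathcal E_0$, and it is determined by
$$
W:=(Y+e^k\xi_0,\ \xi_1,\dots,\xi_l).
$$
The array $Y$ satisfies the hypotheses of Lemma~\ref{L-ent} with $b=2\sqrt{k+1}$. The arrays ${\rm Im}\,\xi_0,\xi_1,\dots,\xi_l$ are independent of $(Y,{\rm Re}\,\xi_0)$. By that lemma and \eqref{rare}, the conditional law of $W$ given $\mathcal B$ has relative entropy at most $Ck^{5/2}e^{-k}\le1$ with respect to the law of $W$. Now \eqref{ent-event} yields
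\begin{equation}\label{typical}
\Prob(\mathcal E(s))\ge e^{-3(l+1)}\ge e^{-Ck}.
\end{equation}

\step{6} We count. The law of $W$ depends on $s$ only through $\tau$, which takes at most $6k$ values. By \eqref{typical}, it suffices to show that, for each fixed $W$, the event $\mathcal E(s)$ occurs for at most $e^{Ck}$ points $s\in S$.

Set $\zeta_0=e^k$, so that $H$ is a fixed rational function of $t$ and $\zeta':=(\zeta_1,\dots,\zeta_l)$. For each such $s$, choose a corresponding pair $(t,\zeta')$. For some $\beta>0$, these finitely many pairs lie in the compact set
$$
\mathcal A:=\bigl\{|t|=1,\ |M(t)|\ge\beta,\ |\zeta'|\le e^{2k},\ \nabla_tH=0,\ |\nabla_{\zeta'}H|\le e^{C_1k}r\bigr\}.
$$
After clearing denominators, $\mathcal A$ is defined by equations and three inequalities of degree at most $C$ in at most $Ck$ real variables. Replace each inequality $g\ge0$ by an equation $\epsilon g=y^2$, with a new variable $y$ and a small $\epsilon>0$. Then add up the squares of all equations. We obtain the zero set of one polynomial of degree at most $C$, which lies in a ball of radius $2e^{2k}$ and projects onto $\mathcal A$.

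By Theorem~\ref{T-diam}, the set $\mathcal A$ is a union of at most $e^{Ck}$ subsets, in each of which any two points are joined by a path of length at most $e^{Ck}$. Along paths in $\mathcal A$ we have $|dH|\le e^{C_1k}r\,|d\zeta'|$. Thus $H(\mathcal A)$ is covered by $e^{Ck}$ discs of radius $e^{Ck}r$. Every point $s$ under consideration lies within $20r$ of $H(\mathcal A)$, and these points are $r$-separated. Their number is therefore at most $e^{Ck}$.
\end{proof}

\section{Polynomial images of the uniform distribution on the cube}\label{sec-cube}

We now take $k+1$ divisible by $6d$ and use Proposition~\ref{P-count} for the degree $3d$. After an affine change of variables, the cube is $[-1,1]^n$. For $u\in\R^2$, let
$$
b(u):=2-u_1^2-2u_2^2,\qquad T(u):=u_1(1+b(u))/2.
$$

\begin{lemma}\label{L-cubic}
For large $k$, there is an admissible random vector $X$ in $\R^2$ such that the law of $T(X)$ is within $\eta^{14}$, in total variation, of the uniform distribution on $[-1,1]$.
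\end{lemma}

\begin{proof}
\step{1} On the ellipse $\{b\ge0\}$ we have $|T|\le|u_1|(3-u_1^2)/2\le1$. The only critical points of $T$ there are the non-degenerate extrema $(\pm1,0)$, where $T=\pm1$. Let $w_*:=e^{-1/b}$ on $\{b>0\}$ and $w_*:=0$ elsewhere. Cauchy's estimate on balls of radius $cb^2$ gives $|\partial^\beta w_*|\le(Cj/b^2)^jw_*$ for $|\beta|=j\ge1$.

Let $\rho$ be the density of the image of $w_*\,du$ under $T$. By the analytic Morse lemma and integration in polar coordinates, $\rho$ is positive and analytic up to the endpoints near $\pm1$. On compact subintervals of $(-1,1)$, it is positive and
$$
\rho^{(j)}(y)=\int_{\{T=y\}}\frac{L^jw_*}{|\nabla T|},\qquad Lw:={\rm div}\Bigl(w\frac{\nabla T}{|\nabla T|^2}\Bigr),
$$
where the coefficients of $L$ are analytic. Hence $\rho$ is a positive function of Gevrey class two on $[-1,1]$, that is, $|\rho^{(j)}|\le(Cj)^{2j}$ for $j\ge1$.

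This class is stable under taking reciprocals and under analytic substitutions. So $w:=w_*/(2\rho\circ T)$ is a probability density, independent of $k$, whose image under $T$ is uniform on $[-1,1]$, and
\begin{equation}\label{Gevrey}
w\le Ce^{-1/b},\qquad|\partial^\beta w|\le(Cj/b)^{2j}w\quad\text{for }|\beta|=j\ge1.
\end{equation}

\step{2} Let $a:=e^{-2k}/2$, so that $e^{a\Delta}$ is the convolution with the law of $e^{-k}G$. Put
$$
w_0:=\sum_{i<8k}\frac{(-a)^i}{i!}\Delta^iw .
$$
Differentiating $e^{a\Delta}w_0$ in $a$ and using \eqref{Gevrey}, we get
$$
\|e^{a\Delta}w_0-w\|_1\le a^{8k}\|\Delta^{8k}w\|_1\le e^{-16k^2}(Ck)^{Ck}\le\eta^{15}.
$$
Again by \eqref{Gevrey}, we have $|w_0-w|\le w/2$ on $\{b\ge k^{-3}\}$, and $|w_0|\le e^{-k^3/2}$ elsewhere. Moreover, $w_0$ vanishes outside the ellipse and has integral one. Let the density of $Z$ be the normalized positive part of $w_0$. Then $X=Z+e^{-k}G$ has the required property.
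\end{proof}

\begin{lemma}\label{L-reduce}
Let $U$ be uniformly distributed on $[-1,1]^n$, and let $f\in\mathcal P_d(\R^n)$ satisfy $\E f(U)=0$ and $\E f(U)^2=1$. Then there exist $\tilde f\in\mathcal P_{3d}(\R^{2n})$ and an admissible vector $X$, coupled with $U$, such that $\|f(U)-\tilde f(X)\|_2\le\eta^3$.
\end{lemma}

\begin{proof}
Take independent identically distributed pairs $(U_i,X_i)$, with $X_i$ as in Lemma~\ref{L-cubic} and $\Prob(U_i\ne T(X_i))\le\eta^{14}$. Let $L_j$ be the orthonormal Legendre polynomials, and let $\tilde L_j:=L_j\circ T-\E L_j(T(X_1))$. By H\"older's inequality, $\|L_j(U_i)-\tilde L_j(X_i)\|_2\le C\eta^{7/2}$ for $1\le j\le d$. Expand $f$ and define $\tilde f$ by
$$
f(U)=\sum_\beta a_\beta\prod_{i\colon\beta_i>0}L_{\beta_i}(U_i),\qquad\tilde f(X):=\sum_\beta a_\beta\prod_{i\colon\beta_i>0}\tilde L_{\beta_i}(X_i),
$$
where $\sum a_\beta^2=1$. For each $\beta$, the two products differ by at most $C\eta^{7/2}$ in $L^2$. All factors are centered, so the differences corresponding to multi-indices with different supports are orthogonal. At most $d^d$ multi-indices have a given support. Thus $\|f(U)-\tilde f(X)\|_2\le C\eta^{7/2}\le\eta^3$.
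\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-str}]
We may assume that $f$ has mean zero and variance one. Let $\chi$ be the uniform density on $[-\eta,\eta]$, and let $\tilde\varrho:=\varrho_f*\chi$. By Theorem~\ref{T-CW}, $\|\tilde\varrho-\varrho_f\|_1\le C\eta^{1/d}$.

Consider a dyadic interval $I\subset[-\eta^{-1},\eta^{-1}]$ with center $s$ and length $r\ge\eta$. Call it \emph{bad} if the distance in $L^1(I)$ from $\tilde\varrho$ to the polynomials of degree less than $R$ exceeds $\eta$. In this case, by duality, there is a function $\psi$ supported in $I$ and orthogonal to these polynomials, with $|\psi|\le1$ and $\int\psi\tilde\varrho>\eta$. Then $\varphi:=\psi*\chi$ belongs to $\mathcal F(s,r)$, and $\int\varphi(f)\,d\mu>\eta$.

For the cube, Lemma~\ref{L-reduce} gives $\E\varphi(\tilde f(X))\ge\eta/2$. In the Gaussian case the same holds with $X=e^{-k}G$ and $\tilde f=f(e^k\,\cdot)$, after adding a coordinate if $n$ is odd. By Proposition~\ref{P-count}, there are at most $e^{Ck}$ bad intervals of each length. There are at most $Ck^2$ lengths, so the total number of bad intervals is at most $e^{Ck}$.

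Start with the two largest dyadic subintervals of $[-\eta^{-1},\eta^{-1}]$ adjacent to the origin, and keep bisecting every bad interval of length at least $2\eta$. We end with a partition into at most $e^{Ck}$ intervals. On those that are not bad, let $p$ be the approximating polynomial. Everywhere else, let $p=0$.

Each remaining bad interval is shorter than $2\eta$, so its $\tilde\varrho$-measure is at most $C\eta^{1/d}$ by Theorem~\ref{T-CW}. The $\tilde\varrho$-measure of the complement of the two initial intervals is at most $C\eta^2$ by Chebyshev's inequality. Altogether,
$$
\|\varrho_f-p\|_1\le e^{Ck}\eta^{1/d}=e^{Ck-k^2/d}.
$$
This is at most $\varepsilon$ for a suitable $k\le C\sqrt{\ln(e/\varepsilon)}$. The number of intervals and the degrees are at most $e^{(B+C)k}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-TV}]
If one of the variables is constant, then either the laws coincide or ${\rm d_{Kol}}\ge1/2$, and the claim is trivial. Otherwise, let $\varrho_1,\varrho_2$ be the densities, and let $p_1,p_2$ be given by Theorem~\ref{T-str} with a common $N$. The line splits into at most $10N^2$ intervals $I$ on which $p_1-p_2$ does not change sign. Therefore,
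$$
\|\varrho_1-\varrho_2\|_1\le2\varepsilon+\sum_I\Bigl|\int_I(p_1-p_2)\Bigr|\le4\varepsilon+\sum_I\Bigl|\int_I(\varrho_1-\varrho_2)\Bigr|\le(4+20N^2)\varepsilon.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-osc} and of \eqref{modulus}]
Constant polynomials are trivial, since then $Q_f\equiv1$. For $u\ne0$, we have ${\rm d_{Kol}}(f,f+u)=Q_f(|u|)$. Together with Theorem~\ref{T-TV} and the inequality $2{\rm d_{Kol}}\le{\rm d_{TV}}$, this gives \eqref{modulus}. More generally, it gives
$$
\omega(\varrho_f,h)\le\varepsilon\exp\bigl(C\sqrt{\ln(e/\varepsilon)}\bigr)\quad\text{whenever }Q_f(h)\le\varepsilon\le1.
$$
A shift of the variable by $\pi/t$ shows that
$$
|I_f(t)|\le\tfrac12\,\omega(\varrho_f,\pi/|t|)\le2\,\omega(\varrho_f,1/|t|).
$$
It remains to take $\varepsilon=Q_f(1/|t|)$ and $\varepsilon=|t|^{-\alpha}$, respectively.
\end{proof}

\begin{remark}
Theorem~\ref{T-TV} also holds for elements of the sum of the first $d$ Wiener chaoses. Indeed, a non-constant element is an $L^2$-limit of polynomials in finitely many Gaussian variables, and their laws then converge in total variation (see \cite{NP}).
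\end{remark}

\section{Counterexamples}\label{sec-ex}

In both examples, the density has many singularities placed along an arithmetic progression. They reinforce each other in the oscillatory integral, while a short interval contains only one of them. We use the notation $Q_g$ for random variables as well.

\begin{lemma}\label{L-ex}
Let $\alpha\in(1/2,1)$ and $p\in(0,1]$, and let $K$ be large. Let $\ell$ and $u\ge0$ be random variables such that
\begin{enumerate}
\item[(a)] on $(0,1]$, the variable $u$ has a density between $cp\,v^{-1/2}$ and $Cp\,v^{-1/2}$ at the point $v$;
\item[(b)] $\cos\ell\ge1/2$ on $\{u\le1\}$;
\item[(c)] $\Prob(a<\ell\le a+1\mid u)\le C/K$ on $\{u\le1\}$ for every $a\in\R$.
\end{enumerate}
Let $\Lambda:=Kp^{-2/(2\alpha-1)}$ and $g:=\ell+\Lambda yu$, where $y$ is an independent standard Gaussian variable. Then
$$
|\E e^{ig}|\ge cK^{\alpha-1/2}\Lambda^{-\alpha},\qquad Q_g(h)\le C\Lambda^{-\alpha}h^\alpha\quad\forall h\ge1.
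$$
\end{lemma}

\begin{proof}
We have $p\Lambda^{-1/2}=K^{\alpha-1/2}\Lambda^{-\alpha}$. By (a) and (b),
$$
{\rm Re}\,\E e^{ig}=\E\bigl[e^{-\Lambda^2u^2/2}\cos\ell\bigr]\ge cp\Lambda^{-1/2}-e^{-\Lambda^2/2},
$$
which proves the first bound.

Given $u$, the probability that $g$ lies in a fixed interval of length $h\ge1$ is at most $\min\{1,h/(\Lambda u)\}$. If $u\le1$, then by (c) it is also at most $Ch/K$. Integrating with the help of (a), we obtain
$$
Q_g(h)\le Cp\Lambda^{-1/2}\sqrt{h\min\{1,h/K\}}+\min\{1,h/\Lambda\}.
$$
The square root is at most $K^{1/2-\alpha}h^\alpha$, and the last term is at most $(h/\Lambda)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sharp}]
Suppose that $g$ satisfies the conclusion of Lemma~\ref{L-ex}. Let $z$ be one more independent coordinate, standard Gaussian or uniform on $[0,1]$. The density of $g+z$ is at most $CQ_g(1)$, so $Q_{g+z}(h)\le C\Lambda^{-\alpha}h^\alpha$ for all $h>0$. Also, $|\E e^{iz}|\ge1/2$. Hence, for $t:=c\Lambda$ with small $c$ and $f:=(g+z)/t$,
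\begin{equation}\label{final}
Q_f(h)\le h^\alpha\quad\forall h>0,\qquad|I_f(t)|\ge cK^{\alpha-1/2}t^{-\alpha}.
\end{equation}
It remains to choose $\ell$ and $u$ of degrees $1$ and $8$.

(i) Let $x_1,\dots,x_N$ be independent standard Gaussian variables, let $\tau:=16^{-N}$, and put
$$
\Sigma:=\sum_{i=1}^N(x_i^2-1)^2,\qquad u:=N^2(\Sigma/\tau-1)^2,\qquad\ell:=2\pi\sum_{i=1}^N2^ix_i.
$$
On $\{u\le1\}$ we have $||x_i|-1|\le2\cdot4^{-N}$. So $\ell$ is within $C2^{-N}$ of $2\pi\sum2^i\,{\rm sign}\,x_i$, which gives (b). Conditioning on $|x_1|,\dots,|x_N|$ gives (c) with $K=2^N$.

The variable $x_i^2-1$ has a smooth positive density $\psi$ near zero. Hence the density of $\Sigma$ at $v\le2\tau$ equals
$$
(1+o(1))\,\psi(0)^N\frac{\pi^{N/2}}{\Gamma(N/2)}\,v^{N/2-1}.
$$
On the interval $|v/\tau-1|\le1/N$, this is constant up to a bounded factor. Thus (a) holds with $p:=\Prob(u\le1)\ge e^{-CN^2}$. Consequently $\ln t\le CN^2$, and \eqref{final} proves the claim for Gaussian measures.

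For the cube, replace each of $x_1,\dots,x_N,y$ by a normalized sum of sufficiently many independent uniform variables. By the central limit theorem and P\'olya's theorem, the distribution function of $g$ changes arbitrarily little in the uniform norm. So the conclusion of Lemma~\ref{L-ex} is preserved, and \eqref{final} applies.

(ii) Let $(x_1,x_2)$ be uniformly distributed on the convex hull of the points $(j/N,j^2/N^2)$, $0\le j\le N$. Together with Gaussian $y$ and $z$, this defines a log-concave measure on $\R^4$. Put
$$
w:=x_2-x_1^2\ge0,\qquad u:=(100N^2w)^4,\qquad\ell:=2\pi Nx_1.
$$
For $x_1\in[j/N,(j+1)/N]$, the polygon is described by
$$
(x_1-j/N)\bigl((j+1)/N-x_1\bigr)\le w\le x_1(1-x_1).
$$
Fix $0<w\le(100N^2)^{-1}$. The corresponding set of values of $x_1$ is covered by the intervals of radius $2Nw$ about the points $j/N$. It contains the intervals of radius $Nw$ about those with $0<j<N$.

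This gives (b), and (c) with $K=N$. It also shows that the density of $w$ is comparable to $N^2w$ in this range, so (a) holds with $p=N^{-2}$. Now $t$ is a constant multiple of $N^{1+4/(2\alpha-1)}$, and \eqref{final} completes the proof.
\end{proof}

\end{document}
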